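\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Valuations from Almost-Commuting-Liftable Subgroups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12F10, 12G05, 12J20}
\keywords{valuations, rigid elements, alternating pairs, abelian-by-central Galois groups}

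\begin{abstract}
We give a short proof of Topaz's theorem that almost-commuting-liftable subgroups of mod-$\ell$ and pro-$\ell$ abelian Galois groups come from valuations.
One identity for $1-xy$ is used both to construct the valuation ring and to bound its group of units.
Subgroups of any rank are treated directly, without projective geometry and without comparing valuations.
\end{abstract}

\maketitle

\section{Introduction}

To reconstruct a field from a Galois group, one usually starts by locating inertia and decomposition groups of valuations inside that group.
This step is known as the {\bf local theory}.
Two tools for it need no arithmetic hypotheses: the {\bf rigid elements} of Ware \cite{War81} and Arason--Elman--Jacob \cite{AEJ87}, and the {\bf commuting-liftable pairs} of Bogomolov and Tschinkel \cite{Bog91}, \cite{BT02}.
Topaz \cite{Top12} combined them and showed that, for any field with enough roots of unity, commutator relations in the abelian-by-central Galois group are explained by valuations.
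Special cases modulo $\ell$ are due to Efrat--Min\'a\v{c} \cite{EM12}.

The purpose of this paper is to prove Topaz's main theorem by a much shorter route, together with its complement on the residue characteristic.

\subsection{Overview}

After translation into a statement about $K^\times$, the proof in \cite{Top12} has three stages.
\begin{enumerate}
\item One shows that, in the fully commuting case, the non-rigid elements span a module of rank at most one.
Modulo $\ell$ this is quoted from Koenigsmann \cite[Lemma 3.3]{Koe98}.
Over $\Z_\ell$ it is a nineteen-step incidence argument in $\mathbb{P}^2(\Q_\ell)$, modelled on \cite{BT02}.
\item One quotes \cite[Theorem 2.16]{AEJ87} to obtain a valuation.
\item For a general subgroup, one obtains many valuations in this way and compares them using the approximation theorem.
\end{enumerate}
The later treatments known to us, \cite{Top17a}, the appendix of \cite{Top17c}, and \cite{Top19}, keep this architecture.
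See \cite[\S 2]{GKS26} for a recent account of (1) and (2) modulo $\ell$.

We proceed instead as follows.
To a non-rigid $x$ we attach a scalar $\lambda(x)\neq 0,1$, and one comparison of coefficients gives $\lambda(xy)=\lambda(x)\lambda(y)$ for independent $x,y$.
Stage (1) then follows from Fermat's little theorem modulo $\ell$, and from the pigeonhole principle over $\Z_\ell$.
Stage (2) is proved in full, in about a page, from the same identity that makes $\lambda$ multiplicative.
Stage (3) disappears: a few lines of linear algebra (Lemma \ref{lem:free}) allow us to construct the final valuation at once.

Several ingredients are borrowed.
Proposition \ref{prop:aej} is essentially the theorem of Arason--Elman--Jacob, and our proof condenses their construction (see also \cite[Ch.~11]{Efr06} and \cite[\S 2.2]{EP05}).
The map $\Psi$ below comes from \cite{BT02}, and alternating pairs are the C-pairs of \cite{Top17a}.
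Computing the class of a sum in two ways and iterating is the method of the $\ell$-rigid calculus \cite{HJ95}, \cite{Koe95}, \cite{Efr99}, and we claim no priority for such formulas modulo $\ell$.
Our point is that, written in terms of $\lambda$, they settle the $\ell$-adic case as well.
The arguments of \S\ref{sec:galois} are known and are included to make the proof complete.
There the commutator computation follows \cite{Top17b}, and the valuation theory follows \cite[\S\S 2.4, 3.1]{Top12}.

\subsection{Notation}\label{sec:notation}

Fix a prime $\ell$ and a field $K$ with $\Char K\neq\ell$.
We treat two cases together.
\begin{itemize}
\item The {\bf mod-$\ell$ case}: $\mu_{2\ell}\subset K$, $\Lambda=\Z/\ell$, and $q$ denotes $\ell$.
\item The {\bf pro-$\ell$ case}: $\mu_{\ell^\infty}\subset K$, $\Lambda=\Z_\ell$, and $q$ ranges over all powers of $\ell$.
\end{itemize}
Subgroups of profinite groups are closed, and ``cyclic'' means generated by one element over $\Lambda$.

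Let $G_K$ be the absolute Galois group of $K$ and $\Gc_K=\Gc_K^{(1)}$ its maximal pro-$\ell$ quotient.
Put $\Gc_K^{(i+1)}=[\Gc_K,\Gc_K^{(i)}]\cdot(\Gc_K^{(i)})^\ell$ in the mod-$\ell$ case, and $\Gc_K^{(i+1)}=[\Gc_K,\Gc_K^{(i)}]$ in the pro-$\ell$ case.
Set
\[ \Gc_K^a=\Gc_K/\Gc_K^{(2)}=\Gal(K^a|K), \qquad \Gc_K^c=\Gc_K/\Gc_K^{(3)}. \]
(The pro-$\ell$ groups are called $\Pi_K^a$ and $\Pi_K^c$ in \cite{Top12}.)
For $\sigma,\tau\in\Gc_K^a$ with lifts $\tilde\sigma,\tilde\tau\in\Gc_K^c$, put $[\sigma,\tau]=\tilde\sigma^{-1}\tilde\tau^{-1}\tilde\sigma\tilde\tau$.
Put $\sigma^\beta=\tilde\sigma^\ell$ in the mod-$\ell$ case with $\ell$ odd, and let $\sigma^\beta$ be trivial otherwise.
These central elements do not depend on the lifts.
For $Z\leq\Gc_K^a$ let $Z^\beta=\{\rho^\beta:\rho\in Z\}$ and
\[ \Ib(Z)=\{\sigma\in Z \ : \ [\sigma,\tau]\in Z^\beta \text{ for all } \tau\in Z\}. \]

We fix compatible generators $\omega_q$ of the groups $\mu_q$.
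Kummer theory then identifies
\[ \Gc_K^a=\Hom(K^\times,\Lambda)=\Hom(K^\times/\pm1,\Lambda). \]
A valuation $v$ of $K$, possibly trivial, has valuation ring $\Oc_v$, maximal ideal $\mf_v$, residue field $k(v)$, and inertia and decomposition groups $I_v\leq D_v\leq\Gc_K^a$.
Its {\bf minimized} inertia and decomposition groups are
\begin{equation}\label{eq:minimized}
I_v^1=\{\sigma \ : \ \sigma(\Oc_v^\times)=0\}, \qquad D_v^1=\{\sigma \ : \ \sigma(1+\mf_v)=0\}.
\end{equation}

\subsection{Main Results}

The following are Theorems 1 and 2 of \cite{Top12}, in both cases.
The pro-$\ell$ statements there also assume that $\Gc_K^a/Z$ and $\Gc_L^a/Z_0$ are torsion-free, which we will not need.

\begin{thm}\label{thm:main}
For every $Z\leq\Gc_K^a$ there is a valuation $v$ of $K$ with $Z\leq D_v^1\leq D_v$ and $I_v^1\leq I_v$ such that:
\begin{itemize}
\item If $\Ib(Z)=Z$, then $Z/(Z\cap I_v^1)$ is cyclic.
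\item If $\Ib(Z)\neq Z$, then $\Ib(Z)=Z\cap I_v^1$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:char}
Let $Z\leq\Gc_K^a$ and $L=(K^a)^Z$.
Suppose that, for some $Z_0\leq\Gc_L^a$, the map $\Gc_L^a\to\Gc_K^a$ sends $Z_0$ onto $Z$ and $\Ib(Z_0)$ onto $\Ib(Z)$.
Then the valuation in Theorem \ref{thm:main} can be chosen with $\Char k(v)\neq\ell$, and then $I_v^1=I_v$ and $D_v^1=D_v$.
\end{thm}

\subsection{A Guide to the Proof}

Section \ref{sec:rigid} contains the heart of the proof.
It applies to any field and quotes no results.
We construct valuations in \S\ref{sec:valuations}, bound the non-rigid elements in \S\ref{sec:bounding}, and combine the two in \S\ref{sec:main-rigid}.

Section \ref{sec:galois} passes to Galois groups.
It uses standard facts on ramification and cohomology and, as does \cite{Top12}, the Merkurjev--Suslin theorem.
That theorem serves only to compute commutators and plays no part in the construction of valuations.

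\section{Rigid Elements and Alternating Pairs}\label{sec:rigid}

In this section $K$ is an arbitrary field.
For $x\neq1$ put $x'=x/(x-1)$, so that $x''=x$ and $1-x'=(1-x)^{-1}$.
Since $(1-x)x'=-x$, we have
\begin{equation}\label{eq:id}
1-xy=(1-x)\bigl(1-x'(1-y)\bigr) \qquad \text{for all } y\in K.
\end{equation}

\subsection{From Rigidity to Valuations}\label{sec:valuations}

Fix a subgroup $T\leq K^\times$ containing $-1$.

\begin{defn}
An element $x\in K\sm\{0,1\}$ is {\bf non-rigid} if $1$, $x$ and $1-x$ lie in three different cosets of $T$.
Let $N$ be the group generated by $T$ and the non-rigid elements.
\end{defn}

Given a group $H$ with $N\leq H\leq K^\times$, put
\[ S=\{x\in K^\times\sm H \ : \ 1-x\in T\}. \]
Every $x\in K^\times\sm H$ satisfies $1-x\in T\cup xT$.
In other words,
\begin{equation}\label{eq:dichotomy}
K^\times\sm H=S\cup S^{-1}.
\end{equation}
The map $x\mapsto x'$ permutes $S$, and $x'\in xT$ for $x\in S$.
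If $x,y\in S$, then $x'(1-y)$ lies in $xT$, hence outside $H$, and \eqref{eq:id} gives
\begin{equation}\label{eq:two-cosets}
1-xy\in T\cup xT \qquad (x,y\in S).
\end{equation}
Call $H$ {\bf good} if $1-xy\in T$ for all $x,y\in S$.

\begin{lem}\label{lem:good}
If $H$ is good, there is a valuation $v$ with $1+\mf_v\subset T$ and $\Oc_v^\times\subset H$.
\end{lem}
\begin{proof}
Let $P$ be the set of non-empty products of elements of $S$.
We first show that $1-P\subset T$.
The set $U=\{t\in T: tS\subset S\}$ is closed under multiplication.
It contains $1-S$, because $1-x(1-y)=(1-x)(1-x'y)\in T$ for $x,y\in S$.
If $x\in S$ and $1-p\in U$, then \eqref{eq:id} gives $1-xp\in(1-S)(1-S)\subset U$.
By induction, $1-P\subset U\subset T$.

Now define
\[ \Oc=\{a\in K \ : \ 1-aS\subset T\}. \]
This set contains $0$, $1$ and $P$, and it is disjoint from $S^{-1}$ since $0\notin T$.
It has three further properties.

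(a) \emph{If $a\in\Oc$, then $1-a\in\Oc$.}
Indeed, $1-x(1-a)=(1-x)(1-x'a)\in T$ for $x\in S$.

(b) \emph{$\Oc$ is closed under multiplication.}
Let $a,b\in\Oc$ be non-zero.
If $a\in H$ then $aS\subset S$, and otherwise $a\in S$ by \eqref{eq:dichotomy}.
Either way $aP\subset P$, and likewise $bP\subset P$.
Hence $1-abS\subset 1-P\subset T$.

(c) \emph{If $a\notin\Oc$, then $a^{-1}\in P$.}
For $a\notin H$ this follows from \eqref{eq:dichotomy}.
For $a\in H$, choose $x\in S$ with $1-ax\notin T$.
Then $(ax)^{-1}\in S$ by \eqref{eq:dichotomy}, so $a^{-1}=x\cdot(ax)^{-1}\in P$.

By (c), $\Oc$ contains $a$ or $a^{-1}$ for every $a\in K^\times$; in particular $-1\in\Oc$.
If $a,b\in\Oc$ are non-zero with, say, $b/a\in\Oc$, then $a+b=a(1-(-b/a))\in\Oc$ by (a) and (b).
So $\Oc$ is a valuation ring of $K$.
Its maximal ideal $\mf$ lies in $P\cup\{0\}$ by (c), whence $1+\mf=1-\mf\subset T$.
No element of $S\cup S^{-1}$ is a unit, whence $\Oc^\times\subset H$.
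\end{proof}

\begin{prop}\label{prop:aej}
There is a valuation $v$ with $1+\mf_v\subset T$ and $\Oc_v^\times\subset H$, where $H=N$ if a non-rigid element exists, and $H=\langle T,u\rangle$ for some $u\in K^\times$ otherwise.
\end{prop}
\begin{proof}
We must find a good $H$ of this form.
Two observations hold for every $H\geq N$.

(i) \emph{If $h\in H$ and $1-h\in H\sm T$, then $h^{-1}S\subset S$.}
Otherwise, by \eqref{eq:dichotomy}, some $x\in S$ has $h/x\in S$.
Then \eqref{eq:two-cosets} puts $1-h$ in $T\cup xT$, which is disjoint from $H\sm T$.

(ii) \emph{If $uS=S$ for some $u\in K^\times\sm T$, then $H$ is good.}
Indeed, for $x,y\in S$, apply \eqref{eq:two-cosets} to $(x,y)$ and to $(ux,y/u)$.
This gives $1-xy\in(T\cup xT)\cap(T\cup uxT)=T$.

Suppose that $u$ is non-rigid, and take $H=N$.
Then $1-u$ is non-rigid too, so $1-u$ and $1-u^{-1}=-(1-u)/u$ lie in $H\sm T$.
By (i) we have $uS=S$, and $H$ is good by (ii).

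Suppose that there are no non-rigid elements, so that $N=T$.
If $T$ is good, take $u=1$.
If not, there are $u,w\in K^\times\sm T$ with $1-u,1-w\in T$ and $1-uw\notin T$.
Applying \eqref{eq:two-cosets} for the group $T$ to $(u,w)$ and $(w,u)$, we get $1-uw\in uT=wT$.
Now take $H=\langle T,u\rangle$, with its own set $S$.
Each $h\in\{u^{-1},w^{-1},uw\}$ lies in $H$ and has $1-h\in uT$.
By (i), $S$ is stable under multiplication by $u$, $w$ and $(uw)^{-1}$.
Hence $uS=S$, and $H$ is good by (ii).
\end{proof}

\subsection{Bounding the Non-Rigid Elements}\label{sec:bounding}

Let $\Lambda$ be $\Z/\ell$ or $\Z_\ell$, with fraction field $F$.
For the rest of the section, fix a submodule $Z\subset\Hom(K^\times/\pm1,\Lambda)$.
Consider the homomorphism
\[ \Psi:K^\times\to\Lambda^Z\subset F^Z, \qquad \Psi(x)=(\sigma(x))_{\sigma\in Z}, \]
and take $T=\ker\Psi$.
Thus $x$ is non-rigid when $0$, $\Psi(x)$ and $\Psi(1-x)$ are distinct.

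\begin{defn}
Two homomorphisms $\sigma,\tau:K^\times/\pm1\to\Lambda$ form an {\bf alternating pair} if
\[ \sigma(x)\tau(1-x)=\sigma(1-x)\tau(x) \qquad \text{for all } x\in K\sm\{0,1\}. \]
Let $\Cb(Z)$ be the submodule of those $\sigma\in Z$ which form an alternating pair with every $\tau\in Z$.
Call $u\in K\sm\{0,1\}$ {\bf free} if $\Psi(u)$ and $\Psi(1-u)$ are linearly independent over $F$.
\end{defn}

Free elements are non-rigid.
Looking at $2\times2$ minors, we see that a free element exists if and only if $\Cb(Z)\neq Z$.
We deal with this case first.

\begin{lem}\label{lem:free}
If a free element exists, then every $\sigma\in\Cb(Z)$ vanishes on $N$.
\end{lem}
\begin{proof}
Let $u$ be free.
For all $z\neq0,1$ we have $\sigma(z)\Psi(1-z)=\sigma(1-z)\Psi(z)$.
Hence $\sigma(u)=\sigma(1-u)=0$, and $\Psi(1-z)\in F\Psi(z)$ whenever $\sigma(z)\neq0$.

Suppose that $x$ is non-rigid and $\sigma(x)\neq0$.
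Then $\Psi(1-x)=c\Psi(x)$ with $c\neq0,1$.
So $\sigma$ is non-zero on $z=x/u$ and on $z=(1-x)/(1-u)$, for which $1-z$ equals $(u-x)/u$ and $(x-u)/(1-u)$ respectively.
We obtain $s,t\in F$ with
\[ s\Psi(x)+(1-s)\Psi(u)=\Psi(x-u)=tc\Psi(x)+(1-t)\Psi(1-u). \]
The vectors $\Psi(u)$, $\Psi(1-u)$, $\Psi(x)$ are independent, since $u$ is free and only the last has a non-zero $\sigma$-coordinate.
Thus $s=t=1$ and $c=1$, a contradiction.
\end{proof}

Assume for the rest of this subsection that {\bf no element is free}.
Then $\Psi(1-z)\in F\Psi(z)$ whenever $\Psi(z)\neq0$.
An element $x$ is therefore non-rigid exactly when
\begin{equation}\label{eq:lambda}
0\neq\Psi(x)=(1-\lambda(x))\cdot\Psi(1-x)
\end{equation}
for some $\lambda(x)\in F^\times$.
This scalar is unique and differs from $1$.
For such $x$ we have $\Psi(1-x^{-1})=\lambda(x)\Psi(1-x)=-\Psi(x')$ and $\Psi(1-x')=-\Psi(1-x)$.
So $x^{-1}$ and $x'$ are non-rigid, their images span the line $F\Psi(x)$, and
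\begin{equation}\label{eq:symmetry}
\lambda(x^{-1})=\lambda(x)^{-1}, \qquad \lambda(x')=1-\lambda(x).
\end{equation}

\begin{lem}\label{lem:mult}
If $x,y$ are non-rigid and $\Psi(x),\Psi(y)$ are independent, then $xy$ is non-rigid and $\lambda(xy)=\lambda(x)\lambda(y)$.
\end{lem}
\begin{proof}
Put $a=\lambda(x)$, $b=\lambda(y)$, $X=\Psi(1-x)$ and $Y=\Psi(1-y)$.
As $X,Y$ are independent, the vectors $\Psi(xy)=(1-a)X+(1-b)Y$ and $\Psi(x'(1-y))=Y-aX$ are non-zero.
By \eqref{eq:id} there are $c,s\in F$ with
\[ c\bigl((1-a)X+(1-b)Y\bigr)=\Psi(1-xy)=X+s(Y-aX). \]
Hence $s=c(1-b)$ and $1=c(1-a)+sa=c(1-ab)$.
So $\Psi(xy)=(1-ab)\Psi(1-xy)$, which is \eqref{eq:lambda} for $xy$.
\end{proof}

\begin{remark}
Lemma \ref{lem:mult} is a form of Menelaus' theorem for the triangle with vertices $0,\Psi(x),\Psi(xy)$.
A useful model is $\Psi(x)=dx/x$ with scalars in $K$, where \eqref{eq:lambda} gives $\lambda(x)=1/x$.
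In that model the image of $\Psi$ can have any dimension, so the next proof has to use the arithmetic of $\Lambda$.
\end{remark}

\begin{prop}\label{prop:line}
If no element is free, then $\Psi(N)$ spans a space of dimension at most one.
\end{prop}
\begin{proof}
Suppose that $x,y$ are non-rigid with $\Psi(x),\Psi(y)$ independent, and put $a=\lambda(x)$, $b=\lambda(y)$.
We may assume that $a,b\in\Lambda^\times$.
This is automatic for $\Lambda=\Z/\ell$.
For $\Lambda=\Z_\ell$ we use \eqref{eq:symmetry}: first replace $x$ by $x^{-1}$ if $a\notin\Z_\ell$, then replace $x$ by $x'$ if $a\in\ell\Z_\ell$, and do the same for $y$.

Starting from $y$ and multiplying repeatedly by $x^{\pm1}$, Lemma \ref{lem:mult} shows that $x^my$ is non-rigid with $\lambda(x^my)=a^mb$ for all $m\in\Z$.
If $m\neq0$ in $F$, we may go on to multiply repeatedly by $y^{\pm1}$, and get $\lambda(x^my^n)=a^mb^n$ for all $n\in\Z$.
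By symmetry the same holds if $n\neq0$ in $F$.
Since $\Psi$ takes values in $\Lambda^Z$, equation \eqref{eq:lambda} yields
\begin{equation}\label{eq:divisible}
m\Psi(x)+n\Psi(y)\in(1-a^mb^n)\cdot\Lambda^Z \qquad\text{for all } m,n\in\Z,
\end{equation}
the case where $m=n=0$ in $F$ being trivial.

If $\Lambda=\Z/\ell$, then $(m,n)=(\ell-1,0)$ gives $\Psi(x)=0$, a contradiction.

If $\Lambda=\Z_\ell$, choose $\sigma,\tau\in Z$ with $d=\sigma(x)\tau(y)-\sigma(y)\tau(x)\neq0$, and a power $q$ of $\ell$ which does not divide $d$.
Two of the $q^2$ products $a^ib^j$ with $0\leq i,j<q$ agree in $(\Z/q^2)^\times$.
So $a^mb^n\equiv1 \pmod{q^2}$ for some $m,n$ which are not both divisible by $q$.
By \eqref{eq:divisible} and Cramer's rule, $q^2$ divides both $md$ and $nd$.
Then $q$ divides $d$, a contradiction.
\end{proof}

\subsection{Main Result for Alternating Pairs}\label{sec:main-rigid}

For a valuation $v$, define $I_v^1\subset D_v^1$ inside $\Hom(K^\times/\pm1,\Lambda)$ by \eqref{eq:minimized}.

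\begin{lem}\label{lem:easy}
If $Z\subset D_v^1$, then $Z\cap I_v^1\subset\Cb(Z)$.
\end{lem}
\begin{proof}
Let $\sigma\in I_v^1$, $\tau\in D_v^1$ and $x\neq0,1$.
If $x$ and $1-x$ are units, $\sigma$ kills both.
Otherwise one of $x$, $1-x$, $(x-1)/x$ lies in $1+\mf_v$, and so is killed by $\sigma$ and $\tau$.
In each case $\sigma(x)\tau(1-x)=\sigma(1-x)\tau(x)$.
\end{proof}

\begin{thm}\label{thm:alt}
There is a valuation $v$ of $K$ with $Z\subset D_v^1$ such that:
\begin{itemize}
\item If $\Cb(Z)=Z$, then $Z/(Z\cap I_v^1)$ is cyclic.
\item If $\Cb(Z)\neq Z$, then $\Cb(Z)=Z\cap I_v^1$.
\end{itemize}
\end{thm}
\begin{proof}
Take $v$ and $H$ from Proposition \ref{prop:aej}.
Since $1+\mf_v\subset T$, we have $Z\subset D_v^1$.

If $\Cb(Z)=Z$, no element is free.
By Proposition \ref{prop:line}, for either form of $H$ there is $u\in K^\times$ with $\Psi(\Oc_v^\times)\subset\Psi(H)\subset F\Psi(u)$.
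So $I_v^1$ contains the kernel of the map $Z\to\Lambda$, $\sigma\mapsto\sigma(u)$, whose image is cyclic.

If $\Cb(Z)\neq Z$, a free element exists, and so $H=N$.
Lemma \ref{lem:free} gives $\Cb(Z)\subset Z\cap I_v^1$, and Lemma \ref{lem:easy} gives the reverse inclusion.
\end{proof}

\section{Subgroups of Galois Groups}\label{sec:galois}

We return to the assumptions and notation of \S\ref{sec:notation}.

\subsection{Decomposition Theory}

In a Galois extension of valued fields, the inertia field has the same value group as the base field, and the decomposition field has the same value group and residue field; see \cite[\S 5.2]{EP05}.

\begin{lem}\label{lem:decomp}
One has $I_v^1\leq I_v$ and $D_v^1\leq D_v$, with equalities if $\Char k(v)\neq\ell$.
\end{lem}
\begin{proof}
Prolong $v$ to $K^a$.
By Kummer theory, each subextension of $K^a|K$ is generated by elements $r$ with $r^q\in K^\times$ for some $q$.
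For the inertia field we may rescale each $r$ by $K^\times$ to make it a unit.
Then $r^q\in\Oc_v^\times$, so $I_v^1$ fixes $r$.
For the decomposition field we may rescale each $r$ to a principal unit.
Then $r^q\in1+\mf_v$, so $D_v^1$ fixes $r$.

If $\Char k(v)\neq\ell$, the $q$-th roots of a unit of $K$ have distinct residues, so $I_v$ fixes them.
Moreover, exactly one $q$-th root of a principal unit of $K$ has residue $1$, so $D_v$ fixes it.
This gives the reverse inclusions.
\end{proof}

\subsection{Commutators and Galois Cohomology}

Let $A=\Gc_K^a/q$.
This is a product of copies of $\Z/q$; in the pro-$\ell$ case, this holds because $\Gc_K^a$ is torsion-free.
By Kummer theory, the elements of $H^1(A,\Z/q)=H^1(G_K,\Z/q)$ are the characters $(x):\sigma\mapsto\sigma(x) \bmod q$, for $x\in K^\times$.
Let $\delta$ be the Bockstein map of $0\to\Z/q\to\Z/q^2\to\Z/q\to0$.

\begin{fact}\label{fact:cohom}
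The following hold.
\begin{enumerate}
\item Every class in $H^2(A,\Z/q)$ has the form $\sum_i(x_i)\cup(y_i)+\delta(z)$ (K\"unneth formula; see \cite[\S 2]{Top17b}).
\item In $H^2(G_K,\Z/q)$ one has $\delta(z)=(z)\cup(\omega_q)$ (see \cite[proof of Proposition 3.2]{EM11}).
\item The kernel of the cup product $(K^\times/q)^{\otimes2}\to H^2(G_K,\Z/q)$ is the subgroup generated by the tensors $x\otimes(1-x)$ (Merkurjev--Suslin \cite{MS82}).
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:dictionary}
For every $Z\leq\Gc_K^a$ one has $\Ib(Z)=\Cb(Z)$.
\end{prop}
\begin{proof}
Write $(\sigma\wedge\tau)(x,y)=\sigma(x)\tau(y)-\sigma(y)\tau(x)$.
Let $E$ be the central extension of $A$ by $\Z/q$ with class $\xi=\sum_i(x_i)\cup(y_i)+\delta(z)$.
It is given by the cocycle
\[ c(\sigma,\tau)=\sum_i\sigma(x_i)\tau(y_i)+\kappa(\sigma(z),\tau(z)), \]
where $\kappa\in\{0,1\}$ is the carry in addition modulo $q$.
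In $E$, lifts of $\sigma$ and $\tau$ have commutator $c(\sigma,\tau)-c(\tau,\sigma)$.
A lift of $\rho$ has $q$-th power $\sum_{j=0}^{q-1}c(j\rho,\rho)$, which equals $\rho(z)$ when $q$ is odd.

The map $G_K\to A$ lifts to $E$ if and only if $\xi$ vanishes in $H^2(G_K,\Z/q)$.
Any lift factors through a homomorphism $\varphi:\Gc_K^c\to E$, and for $\sigma,\tau,\rho\in\Gc_K^a$ we then have, in $\Z/q$,
\begin{equation}\label{eq:phi}
\varphi([\sigma,\tau])=\sum_i(\sigma\wedge\tau)(x_i,y_i), \qquad
\varphi(\rho^\beta)=
\begin{cases}
\rho(z) & \text{if } \Lambda=\Z/\ell,\ \ell \text{ odd},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

Every non-trivial $\gamma\in\ker(\Gc_K^c\to\Gc_K^a)$ survives under some such $\varphi$.
To see this, let $M=\ker(\Gc_K^c\to A)$.
It suffices to find, for some $q$, a conjugation-invariant character $M\to\Z/q$ which is non-zero on $\gamma$, and to push out along it.
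In the mod-$\ell$ case this is possible because $M$ is central and killed by $\ell$.
In the pro-$\ell$ case, choose a finite quotient $Q$ of $\Gc_K^c$ in which $\gamma$ survives, and let $q$ be its exponent.
Then $M$ maps into the central subgroup $[Q,Q]$, and we use a character of that group.

Let $\sigma\in\Ib(Z)$ and $\tau\in Z$.
By Fact \ref{fact:cohom}(3), we may apply \eqref{eq:phi} to $\xi=(x)\cup(1-x)$, with $z=1$.
Then $\varphi$ kills $Z^\beta$, so $(\sigma\wedge\tau)(x,1-x)\equiv0 \pmod q$.
As $x$ and $q$ are arbitrary, $\sigma\in\Cb(Z)$.

Conversely, let $\sigma\in\Cb(Z)$ and $\tau\in Z$, and put $\rho=\sigma(\omega_q)\tau-\tau(\omega_q)\sigma\in Z$.
If $\Lambda=\Z_\ell$, then $\rho=0$ for all $q$, because $\omega_q$ is torsion.
If $\Lambda=\Z/2$, then $\rho=0$ because $\omega_2=-1$.
Take any $\varphi$ as above.
By Fact \ref{fact:cohom}(2) and (3), the tensor $\sum_ix_i\otimes y_i+z\otimes\omega_q$ is a sum of tensors $x\otimes(1-x)$ modulo $q$, so $\sigma\wedge\tau$ kills it modulo $q$.
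Therefore
\[ \varphi([\sigma,\tau])=-(\sigma\wedge\tau)(z,\omega_q)=\rho(z)=\varphi(\rho^\beta). \]
Since this holds for all $\varphi$, we get $[\sigma,\tau]=\rho^\beta\in Z^\beta$.
Hence $\sigma\in\Ib(Z)$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The closed subgroup $Z$ is a submodule of $\Hom(K^\times/\pm1,\Lambda)$, and $\Ib(Z)=\Cb(Z)$ by Proposition \ref{prop:dictionary}.
Apply Theorem \ref{thm:alt} and Lemma \ref{lem:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The map $\Gc_L^a\to\Gc_K^a$ is restriction of homomorphisms from $L^\times$ to $K^\times$.
Let $w$ be a valuation of $L$ given by Theorem \ref{thm:main} for $Z_0$.
Let $v_0=w|_K$, and let $B\leq Z$ be the image of $Z_0\cap I_w^1$.
Then $Z\leq D_{v_0}^1$ and $B\leq I_{v_0}^1$, and either $Z/B$ is cyclic or $B=\Ib(Z)$.

Define $v$ by $\Oc_v=\Oc_{v_0}[1/\ell]$.
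Then $\Char k(v)\neq\ell$, and $Z\leq D_v^1$ because $\mf_v\subset\mf_{v_0}$.
We claim that $B\leq I_v^1$.
The group $\Oc_v^\times$ is generated by $\Oc_{v_0}^\times$ and the elements $x\in K$ with $0<w(x)\leq w(\ell)$.
For such an $x$, the group $Z$ kills $1+x$.
So for each $q$ we can write $1+x=(1+y)^q$ with $y\in L$, and necessarily $y\in\Oc_w$.
Expanding gives $x-y^q\in\ell y\,\Oc_w$.
This forces $w(y)>0$, hence $w(x-y^q)>w(x)$, and hence $w(x)=w(y^q)$.
Thus every $\sigma\in I_w^1$ has $\sigma(x)\in\bigcap_q q\Lambda=0$, which proves the claim.

Lemma \ref{lem:easy} and Proposition \ref{prop:dictionary} now give
\[ B\leq Z\cap I_v^1\leq\Cb(Z)=\Ib(Z). \]
If $\Ib(Z)=Z$, then $Z/B$ is cyclic under either alternative, and so is $Z/(Z\cap I_v^1)$.
If $\Ib(Z)\neq Z$, then $Z/B$ is not cyclic, since $Z=\Cb(Z)+\Lambda\tau$ would make every pair in $Z$ alternating.
Hence $B=\Ib(Z)$, and the displayed inclusions are equalities.
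Finally, $I_v^1=I_v$ and $D_v^1=D_v$ by Lemma \ref{lem:decomp}.
\end{proof}

\end{document}
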